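\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tz}{\mathbf t_0}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Infinitesimal criteria for local rigidity]{A short proof of the infinitesimal criteria \\ for local rigidity of CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Della Sala, Lamel and Reiter gave a linear sufficient condition for local rigidity of CR maps admitting a jet parametrization, and characterized local rigidity by higher order infinitesimal deformations. We give short proofs of both results which use neither approximation theorems nor resolution of singularities. The order of the deformations needed in the characterization grows at most linearly, with slope a {\L}ojasiewicz exponent.
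\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^N$ and $M'\subset\C^{N'}$ be closed generic real-analytic submanifolds, and write $\mathcal H(M,M')$ for the space of real-analytic CR maps from $M$ to $M'$. Each element $g=(\sigma,\sigma')$ of $G=\Aut(M)\times\Aut(M')$ turns such a map $H$ into another one,
\[ g\cdot H=\sigma'\circ H\circ\sigma^{-1}. \]
One calls $H$ \emph{locally rigid} if all maps near $H$ arise in this way, that is, if $G\cdot H$ contains a neighborhood of $H$ in $\mathcal H(M,M')$.

Della Sala, Lamel and Reiter studied this notion for germs in \cite{dSLRa,dSLRb}. In \cite{dSLR} they proved two criteria, valid in any open class $\mathcal F$ of maps with the \emph{generalized jet parametrization property} (GJPP). Their main example of such a class consists of finitely nondegenerate maps of a compact minimal $M$. The purpose of this paper is to simplify the proofs of both criteria. All definitions are recalled in Sections \ref{sec:prelim} and \ref{sec:jets}.

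The first criterion compares the space $\hol(H)$ of infinitesimal deformations of $H$ with the subspace $\aut(H)$ of those produced by $G$.

\begin{theorem}[{\cite[Theorem 1]{dSLR}}]\label{t:linear}
Suppose that $G$ is a Lie group and that $\mathcal F\subset\mathcal H(M,M')$ has the GJPP. Then every $H\in\mathcal F$ with $\hol(H)=\aut(H)$ is locally rigid.
\end{theorem}

A locally rigid germ can have nontrivial infinitesimal deformations \cite{dSLRa}, so a characterization has to involve higher orders. Let $\hol^k_j(H)$ be the set of infinitesimal deformations of order $j$ which extend to order $k$, and let $\aut^j(H)$ be the set of those produced by curves in $G$.

\begin{theorem}\label{t:main}
Suppose that $G$ is a Lie group with at most countably many connected components and that $\mathcal F\subset\mathcal H(M,M')$ has the GJPP. For every $H_0\in\mathcal F$ there are a neighborhood $\mathcal U_{H_0}$ of $H_0$ and an integer $\nu\geq1$ such that the following are equivalent for $H\in\mathcal U_{H_0}$:
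\begin{itemize}
\item[(a)] $H$ is locally rigid;
\item[(b)] $\aut^j(H)=\hol^{\nu j}_j(H)$ for all $j\geq1$;
\item[(c)] $\aut^j(H)=\bigcap_{k\geq j}\hol^k_j(H)$ for infinitely many $j$.
\end{itemize}
\end{theorem}

The equivalence of (a) and (b) contains \cite[Theorem 2]{dSLR}, where $G$ has finitely many components and an unspecified function $\ell(j)$ stands in place of $\nu j$. Condition (c) covers the refinement in \cite[Section 4]{dSLR} that only large $j$ need to be tested.

As in \cite{dSLR}, we identify the maps near $H_0$ with an analytic set $A$ of jets. The original proof lifts approximate arcs in $A$ to true arcs by the theorems of Wavrik \cite{Wavrik} and Artin \cite{Artin}. It also uses an induced action of $G$ on the ambient jet space, the Nagano--Sussmann theorem, Hironaka's resolution of singularities, and the dimension theory of semianalytic sets. None of these is needed for Theorems \ref{t:linear} and \ref{t:main}.

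The main observation is that arcs have to be lifted only when $H$ is locally rigid. In that case $A$ is, near the jet of $H$, a piece of the orbit and hence a manifold. An approximate arc can then simply be projected onto $A$. The {\L}ojasiewicz inequality bounds the error, with one exponent for all $H$ near $H_0$. The projection, and the orbit manifold itself, come from the rank theorem applied to the map which sends $g$ to the jet of $g\cdot H$.

Several of the ideas are borrowed. Theorem \ref{t:linear} is proved by Weil's method \cite{Weil} of enclosing a solution set between two manifolds of equal dimension. The Baire argument in Lemma \ref{l:orbit} is the usual one for transitive actions \cite[Chapter II, Theorem 3.2]{Helgason}. For (c)$\Rightarrow$(a) we keep the idea of \cite{dSLR} of choosing an arc which leaves the orbit, and take the arc from the classical curve selection lemma. The analogy between strong approximation and the {\L}ojasiewicz inequality is well known, see \cite{Teissier}. For bar frameworks, a related link between higher order flexes and the growth of an energy function appears in \cite{GHT}.

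Section \ref{sec:prelim} fixes the notation and states the classical results we use. Section \ref{sec:jets} describes $A$ and the orbits in it, and Section \ref{sec:proofs} contains the proofs of the two theorems. Section \ref{sec:stab} is a complement on which these proofs do not depend: it recovers the additional statement of \cite[Section 4]{dSLR} that the sets $\hol^k_j(H)$ stabilize as $k$ grows.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maps and automorphisms}\label{ss:maps}
Since $M$ is generic, a real-analytic CR map $M\to\C^{N'}$ is the same as a germ along $M$ of a holomorphic map \cite{BER}. The space $\mathcal H$ of these germs carries the inductive limit topology, of which we use two features. First, taking a jet at a point of $M$ is continuous; in particular $\mathcal H$ is Hausdorff. Second, locally uniform convergence on a fixed neighborhood of $M$ implies convergence in $\mathcal H$.

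As in \cite{dSLR}, the hypothesis that $G$ is a Lie group is meant in the sense of transformation groups: $\Aut(M)$ and $\Aut(M')$ act real-analytically, and their Lie algebras are the spaces $\hol(M)$ and $\hol(M')$ of infinitesimal automorphisms. We write $e$ for the identity of $G$ and $\mathfrak g$ for its Lie algebra. The map $(\sigma,Z)\mapsto\sigma(Z)$ is real-analytic and CR in $Z$. It therefore extends real-analytically, and holomorphically in $Z$, to a neighborhood of $\Aut(M)\times M$ in $\Aut(M)\times\C^N$. The same holds for $M'$.

\subsection{Infinitesimal deformations}
Let $H\in\mathcal H(M,M')$. Throughout, $t$ is a real parameter near $0$, and $\pi_j$ takes the Taylor polynomial of degree $j$ in $t$.

\begin{definition}
The set $\hol^k(H)$ of \emph{infinitesimal deformations of order $k$} consists of the polynomials $P(t)=H+tF_1+\dots+t^kF_k$, with $F_i\in\mathcal H$, such that
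\[ \rho\bigl(P(t)(Z)\bigr)=O(t^{k+1}) \]
for every $Z\in M$ and every real-analytic function $\rho$ near $H(Z)$ which vanishes on $M'$. For $j\leq k$ we put $\hol^k_j(H)=\pi_j\hol^k(H)$. The set $\aut^j(H)$ consists of the polynomials $\pi_j(g(t)\cdot H)$, where $g(t)$ is a real-analytic curve in $G$ with $g(0)=e$.
\end{definition}

Allowing smooth curves with $g(0)\cdot H=H$ gives the same set $\aut^j(H)$, since only the $j$-jet of $g$ matters and $g(t)$ can be replaced by $g(t)g(0)^{-1}$. In order one we have the real vector spaces
\[ \hol(H)=\{X: H+tX\in\hol^1(H)\},\qquad \aut(H)=H_*\hol(M)+\hol(M')|_H=\{X_\xi:\xi\in\mathfrak g\}, \]
where $X_\xi=\frac{d}{dt}\big|_{t=0}\exp(t\xi)\cdot H$.

If $H(t)$ is a real-analytic family in $\mathcal H(M,M')$ with $H(0)=H$, then $\pi_kH(t)\in\hol^k(H)$ for every $k$. Hence
\begin{equation}\label{e:families}
\pi_jH(t)\in\bigcap_{k\geq j}\hol^k_j(H),\qquad\text{and in particular}\qquad \aut^j(H)\subset\bigcap_{k\geq j}\hol^k_j(H).
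\end{equation}

\subsection{Analytic geometry}
We use three classical facts. In the last two, $f$ and $u$ are vector-valued real-analytic maps on an open set $W\subset\R^n$, and $A=f^{-1}(0)$ is nonempty.

\smallskip
\noindent\emph{Noetherian property} \cite[\S5.7]{Chirka}. The common zero set of a family of holomorphic functions on an open subset of $\C^n$ is locally the zero set of a finite subfamily.

\smallskip
\noindent\emph{{\L}ojasiewicz inequality} \cite{Loj}, \cite[Section 6]{BM}. For each compact $K\subset W$ there are $C>0$ and an integer $\nu\geq1$ with $\dist(x,A)^\nu\leq C|f(x)|$ for $x\in K$.

\smallskip
\noindent\emph{Curve selection} \cite{Loj}. If $x\in W$ lies in the closure of $Y=\{f=0,\ u\neq0\}$, there is a real-analytic arc $\gamma:(-\varepsilon,\varepsilon)\to W$ with $\gamma(0)=x$ and $\gamma(t)\in Y$ for $t>0$.

\section{Jet parametrization and orbits}\label{sec:jets}

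We write $J^{\tz}_p$ for the space of $\tz$-jets at $p$ of holomorphic maps into $\C^{N'}$, and $j^{\tz}_p$ for the jet map. We first recall the hypothesis of the two theorems.

\begin{definition}\label{d:gjpp}
An open set $\mathcal F\subset\mathcal H(M,M')$ has the \emph{GJPP} if every $H_0\in\mathcal F$ has an open neighborhood $\mathcal N\subset\mathcal F$ with the following property. There are an integer $\tz$, open sets $V_1,\dots,V_m\subset\C^N$ covering $M$, points $p_k\in M\cap V_k$, open sets $W_k\subset J^{\tz}_{p_k}$, holomorphic maps $\Phi_k:V_k\times W_k\to\C^{N'}$, and real polynomials $c^k_i$ on $J^{\tz}_{p_k}$, $i\in\mathbb N$, such that for each $k$:
\begin{itemize}
\item[(P1)] $j^{\tz}_{p_k}(\mathcal N)$ is the common zero set in $W_k$ of the $c^k_i$;
\item[(P2)] if $H\in\mathcal N$, $r\geq0$ and $P\in\hol^r(H)$, then for all $Z\in M\cap V_k$ and all $i$,
\[ P(t)(Z)=\Phi_k\bigl(Z,j^{\tz}_{p_k}P(t)\bigr)+O(t^{r+1}),\qquad c^k_i\bigl(j^{\tz}_{p_k}P(t)\bigr)=O(t^{r+1}). \]
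\end{itemize}
\end{definition}

For $r=0$, (P2) says that $H=\Phi_k(\cdot,j^{\tz}_{p_k}H)$ on $M\cap V_k$.

\begin{remark}
In \cite[Section 3]{dSLR} the property is written for representatives on a fixed neighborhood of $M$. It is then applied to all maps of $\mathcal F$ near $H_0$ and to all their infinitesimal deformations, and we have stated it in the form in which it is applied. It is also required there that the Taylor coefficients of $\Phi_k$ be rational in the jet, which we do not need.
\end{remark}

Fix $H_0\in\mathcal F$ and data as above. Let $E=\prod_kJ^{\tz}_{p_k}$, regarded as a real vector space with points $x=(x_1,\dots,x_m)$. Let $J:\mathcal H\to E$ be the continuous linear map $JF=(j^{\tz}_{p_1}F,\dots,j^{\tz}_{p_m}F)$. It acts on polynomials in $t$ coefficient by coefficient.

\begin{lemma}\label{l:model}
There are open neighborhoods $\mathcal U\subset\mathcal N$ of $H_0$ and $W\subset E$ of $JH_0$, and a real-analytic map $f:W\to\R^n$ with zero set $A$, such that:
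\begin{itemize}
\item[(i)] $J:\mathcal U\to A$ is a homeomorphism, whose inverse $\Phi$ satisfies $\Phi(x)=\Phi_k(\cdot,x_k)$ on $M\cap V_k$;
\item[(ii)] for $H\in\mathcal U$ and $r\geq1$, the map $J$ is injective on $\hol^r(H)$, and $f(JP(t))=O(t^{r+1})$ for every $P\in\hol^r(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\prod_kW_k$ consider the equations
\begin{equation}\label{e:equations}
c^k_i(x_k)=0,\qquad \Phi_k(Z,x_k)-\Phi_l(Z,x_l)=0\quad(Z\in M\cap V_k\cap V_l).
\end{equation}
They hold on $J(\mathcal N)$. By Hilbert's basis theorem and the Noetherian property, finitely many of them have the same solutions as the whole system in some neighborhood $W$ of $JH_0$. Let $f$ list the real and imaginary parts of their left-hand sides.

Let $x\in A$. By (P1) and (P2), $\Phi_k(\cdot,x_k)$ agrees on $M\cap V_k$ with an element of $\mathcal N$ whose jet at $p_k$ is $x_k$. As $M$ is generic, \eqref{e:equations} shows that $\Phi_k(\cdot,x_k)=\Phi_l(\cdot,x_l)$ on each component of $V_k\cap V_l$ which meets $M$. So these maps patch, on a neighborhood of $M$ independent of $x$, to a map $\Phi(x)\in\mathcal H(M,M')$ with $J\Phi(x)=x$. In particular $\Phi$ is continuous on $A$, and $\Phi(JF)=F$ for $F\in\mathcal N\cap J^{-1}(W)$. Shrink $W$ so that $\Phi(A)\subset\mathcal N$. Then (i) holds with $\mathcal U=\mathcal N\cap J^{-1}(W)$.

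By (P2), a polynomial $P\in\hol^r(H)$ is determined by $JP$, and $JP(t)$ solves each equation in \eqref{e:equations} up to $O(t^{r+1})$. This gives (ii).
\end{proof}

Suppose now that $G$ is a Lie group. For $(g,x)$ in a compact subset of $G\times A$, the maps $g\cdot\Phi(x)$ are holomorphic on a common neighborhood of $M$ and depend continuously on $(g,x)$ there, by Section \ref{ss:maps}. So the action $G\times\mathcal U\to\mathcal H(M,M')$ is continuous.

The next lemma provides a single map $u$ which detects both the triviality of deformations and local rigidity.

\begin{lemma}\label{l:orbit}
Let $H\in\mathcal U$ and $\Lambda=JH$. There is a real-analytic map $u$, defined near $\Lambda$ in $E$, whose zero set is a submanifold $\Sigma\subset A$ through $\Lambda$ of dimension $\dim\aut(H)$, such that:
\begin{itemize}
\item[(i)] $P\in\hol^j(H)$ belongs to $\aut^j(H)$ if and only if $u(JP(t))=O(t^{j+1})$;
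\item[(ii)] if $u$ vanishes on $A$ near $\Lambda$, then $H$ is locally rigid;
\item[(iii)] the converse of {\rm(ii)} holds if $G$ has at most countably many components.
\end{itemize}
\end{lemma}

\begin{proof}
The map $a(g)=J(g\cdot H)$ is real-analytic. Let $g=(\sigma,\sigma')$ be so close to $e$ that $g\cdot H\in\mathcal U$. For $\xi\in\mathfrak g$ the chain rule gives
\[ \frac{d}{dt}\Big|_{t=0}(g\exp t\xi)\cdot H=\bigl(D\sigma'(H)X_\xi\bigr)\circ\sigma^{-1}. \]
This element of $\hol(g\cdot H)$ is zero exactly when $X_\xi$ is, and $J$ is injective on $\hol(g\cdot H)$ by Lemma \ref{l:model}(ii). Hence $a$ has constant rank $\dim\aut(H)$ near $e$.

By the rank theorem, $a$ has the form $(y,z)\mapsto(y,0)$ in real-analytic coordinates $(y,z)$ centered at $e$ and $(y,w)$ centered at $\Lambda$. Let $B$ be a coordinate box about $e$ with $B\cdot H\subset\mathcal U$. For $x=(y,w)$ near $\Lambda$ let $s(x)\in B$ be the point with coordinates $(y,0)$, and put
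\[ u(x)=x-J\bigl(s(x)\cdot H\bigr)\in E. \]
The zero set $\Sigma$ of $u$ is $\{w=0\}$. Near $\Lambda$ it coincides with $a(B)\subset A$.

(i) If $P=\pi_j(g(t)\cdot H)$ with $g(0)=e$, then $JP(t)$ differs by $O(t^{j+1})$ from the arc $a(g(t))$ in $\Sigma$, so $u(JP(t))=O(t^{j+1})$. Conversely, assume this estimate and put $g(t)=s(JP(t))$. By the definition of $u$, the elements $P$ and $\pi_j(g(t)\cdot H)$ of $\hol^j(H)$ have the same image under $J$. They are equal by Lemma \ref{l:model}(ii).

(ii) For $F\in\mathcal U$ near $H$ we have $u(JF)=0$. Since $J$ is injective on $\mathcal U$, this means $F=s(JF)\cdot H$.

(iii) Let $\mathcal V\subset\mathcal U$ be an open neighborhood of $H$ contained in $G\cdot H$. It is locally compact by Lemma \ref{l:model}(i). Choose a compact neighborhood $K$ of $e$ with $K^{-1}K\subset B$. Countably many translates $g_iK$ cover $G$, so the compact sets $g_iK\cdot H$ cover $\mathcal V$. By Baire's theorem one of them contains a nonempty open subset $\mathcal V'$ of $\mathcal V$. Pick $g\in g_iK$ with $g\cdot H\in\mathcal V'$. For all $F$ near $H$ we then have $g\cdot F\in\mathcal V'$, and so
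\[ F\in g^{-1}g_iK\cdot H\subset K^{-1}K\cdot H\subset B\cdot H. \]
By Lemma \ref{l:model}(i), all points of $A$ near $\Lambda$ therefore lie in $a(B)$, where $u$ vanishes.
\end{proof}

\section{Infinitesimal conditions for local rigidity}\label{sec:proofs}

We keep the notation of Lemmas \ref{l:model} and \ref{l:orbit}, and begin with the characterization.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $W'$ be an open ball about $JH_0$ whose closure lies in $W$. The {\L}ojasiewicz inequality gives $C$ and $\nu$ such that
\begin{equation}\label{e:loj}
\dist(x,A)^\nu\leq C|f(x)|,\qquad x\in W'.
\end{equation}
Put $\mathcal U_{H_0}=\mathcal U\cap J^{-1}(W')$. Let $H\in\mathcal U_{H_0}$, and let $\Lambda$ and $u$ be as in Lemma \ref{l:orbit}.

(a)$\Rightarrow$(b). By Lemma \ref{l:orbit}(iii), $u$ vanishes on $A$ near $\Lambda$. Since $u$ is locally Lipschitz, \eqref{e:loj} gives
\[ |u(x)|\leq C_1\dist(x,A)\leq C_2|f(x)|^{1/\nu} \]
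for $x$ near $\Lambda$. Let $P\in\hol^{\nu j}(H)$. By Lemma \ref{l:model}(ii) we have $f(JP(t))=O(t^{\nu j+1})$, and hence $u(JP(t))=O(|t|^{j+1/\nu})$. Being analytic in $t$, the map $u(JP(t))$ is then $O(t^{j+1})$. This remains true when $P$ is replaced by $\pi_jP$, so $\pi_jP\in\aut^j(H)$ by Lemma \ref{l:orbit}(i). Thus $\hol^{\nu j}_j(H)\subset\aut^j(H)$. The opposite inclusion is in \eqref{e:families}.

(b)$\Rightarrow$(c). This follows from \eqref{e:families}.

(c)$\Rightarrow$(a). Suppose that $H$ is not locally rigid. By Lemma \ref{l:orbit}(ii), $\Lambda$ lies in the closure of $\{f=0,\ u\neq0\}$. Curve selection gives a real-analytic arc $\gamma$ with $\gamma(0)=\Lambda$ and $f\circ\gamma\equiv0$, such that $u\circ\gamma$ vanishes at $0$ to a finite order $q$. By Lemma \ref{l:model}(i), $H(t)=\Phi(\gamma(t))$ is a real-analytic family in $\mathcal H(M,M')$ with $H(0)=H$. Let $j\geq q$ and $P=\pi_jH(t)$. Then $P\in\bigcap_{k\geq j}\hol^k_j(H)$ by \eqref{e:families}. But
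\[ u(JP(t))=u(\gamma(t))+O(t^{j+1}) \]
has order $q\leq j$, so $P\notin\aut^j(H)$ by Lemma \ref{l:orbit}(i). The equality in (c) thus fails for all $j\geq q$.
\end{proof}

The linear criterion needs neither the {\L}ojasiewicz inequality nor curve selection.

\begin{proof}[Proof of Theorem \ref{t:linear}]
Apply the two lemmas with $H_0=H$. Consider all germs at $\Lambda$ of real-analytic functions vanishing on $A$, and let $T\subset E$ be the common kernel of their differentials at $\Lambda$. Choose among them germs whose differentials form a basis of the annihilator of $T$. Their zero set is a manifold $S$ of dimension $\dim T$, and $\Sigma\subset A\subset S$ near $\Lambda$.

We claim that $T\subset J(\hol(H))$. Given $v\in T$, put $X_k=\frac{d}{dt}\big|_{t=0}\Phi_k(\cdot,\Lambda_k+tv_k)$, a holomorphic map on $V_k$. Let $Z\in M\cap V_k\cap V_l$, where $k=l$ is allowed, and let $\rho$ be real-analytic near $H(Z)$ and zero on $M'$. The three functions of $x$
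\[ \Phi_k(Z,x_k)-\Phi_l(Z,x_l),\qquad \rho\bigl(\Phi_k(Z,x_k)\bigr),\qquad j^{\tz}_{p_k}\Phi_k(\cdot,x_k)-x_k \]
vanish on $A$ near $\Lambda$, so their derivatives at $\Lambda$ in the direction $v$ are zero. This says, in turn, that the $X_k$ patch to an element $X\in\mathcal H$, that $X\in\hol(H)$, and that $JX=v$. The claim follows.

Hence $\dim S\leq\dim\hol(H)=\dim\aut(H)=\dim\Sigma$. The manifolds $\Sigma\subset S$ therefore coincide near $\Lambda$, and so $A=\Sigma$ there. By Lemma \ref{l:orbit}(ii), $H$ is locally rigid.
\end{proof}

\begin{remark}
The proofs also apply to germs $(M,p)\to(M',p')$, under the corresponding hypotheses on $\mathcal F$ and on $G=\Aut(M,p)\times\Aut(M',p')$. One takes $m=1$ and $p_1=p$, and uses neighborhoods of $p$ in place of neighborhoods of $M$. No patching is then needed.
\end{remark}

\section{Stabilization of higher order deformations}\label{sec:stab}

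In \cite[Section 4]{dSLR} the function $\ell(j)$ has a further property, which concerns nonrigid maps as well and does not involve $G$. We recover it here, again with a linear function.

\begin{proposition}\label{p:stab}
Suppose that $\mathcal F$ has the GJPP and let $H_0\in\mathcal F$. There is an integer $\mu\geq1$ such that $\hol^{\mu j}_j(H)=\bigcap_{k\geq j}\hol^k_j(H)$ for all $j\geq1$ and all $H$ in a fixed neighborhood of $H_0$.
\end{proposition}

Both $\mu$ and $\nu$ may be increased, so $\ell(j)=\max(\mu,\nu)j$ serves in this proposition and in Theorem \ref{t:main} at once.

Here arcs do have to be lifted to a possibly singular set. The following lemma is Greenberg's theorem \cite{Greenberg} for analytic equations. We go through his induction in order to show that it is uniform in the initial point of the arc. It uses the Noetherianity of the ring $\R\{x\}$ of convergent power series, and the \emph{Jacobian criterion} (see \cite[Section II.4]{Ruiz}, or \cite[Section 2]{Ploski} for a short proof): if $I\subset\R\{x\}$ is a nonzero prime ideal, there are $h_1,\dots,h_r\in I$ and $b\notin I$ such that $bI\subset(h_1,\dots,h_r)$ and some $r\times r$ minor $\delta$ of the Jacobian matrix of $h=(h_1,\dots,h_r)$ is not in $I$.

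\begin{lemma}\label{l:greenberg}
Let $f$ be a vector-valued real-analytic map near $0\in\R^d$. There are a neighborhood $\Omega$ of $0$ and an integer $c\geq1$ with the following property. If $q\geq1$ and $\gamma$ is a real-analytic arc with $\gamma(0)\in\Omega$ and $f\circ\gamma=O(t^{cq})$, then there is a real-analytic arc $\eta=\gamma+O(t^q)$ with $f\circ\eta\equiv0$.
\end{lemma}

\begin{proof}
The assertion depends only on the ideal $I\subset\R\{x\}$ generated by the components of $f$, and is trivial for the zero and unit ideals. Suppose that it fails, and take $I$ maximal among the ideals for which it fails. Below we take $\Omega$ so small that the finitely many relations between germs which occur hold on $\Omega$.

Suppose that $bb'\in I$ with $b,b'\notin I$. By maximality the assertion holds for $(f,b)$ and $(f,b')$, with a common $\Omega$ and $c$. If $f\circ\gamma=O(t^{2cq})$, then $b\circ\gamma$ or $b'\circ\gamma$ is $O(t^{cq})$. So the assertion holds for $f$ with the constant $2c$, a contradiction. Hence $I$ is prime.

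Take $h,b,\delta$ from the Jacobian criterion, numbering the variables so that $\delta$ is the minor of the first $r$ of them. As $b\delta\notin I$, the assertion holds for $(f,b\delta)$ with some $\Omega$ and $c$. Put $\kappa=cq$, and let $\gamma(0)\in\Omega$ and $f\circ\gamma=O(t^{2\kappa})$. If $(b\delta)\circ\gamma=O(t^\kappa)$, the arc $\eta$ exists by the choice of $c$.

Otherwise $b\circ\gamma$ and $\delta\circ\gamma$ have order less than $\kappa$. Let $D(t)$ be the matrix $(\partial h_i/\partial x_k)_{i,k\leq r}$ at $\gamma(t)$. By Cramer's rule, $t^\kappa D(t)^{-1}$ is analytic and vanishes at $t=0$. Since $h\circ\gamma=O(t^{2\kappa})$, Taylor's formula gives, for small $y\in\R^r$,
\[ h\bigl(\gamma(t)+t^\kappa(y,0)\bigr)=t^\kappa D(t)y+t^{2\kappa}R(t,y)=t^\kappa D(t)\bigl(y+t^\kappa D(t)^{-1}R(t,y)\bigr) \]
with $R$ analytic. By the implicit function theorem, the last factor vanishes for an analytic $y=y(t)$ with $y(0)=0$. The arc $\eta(t)=\gamma(t)+t^\kappa(y(t),0)$ satisfies $h\circ\eta\equiv0$, and $b\circ\eta=b\circ\gamma+O(t^\kappa)$ is not identically zero. From $bI\subset(h_1,\dots,h_r)$ we get $f\circ\eta\equiv0$. So the assertion holds for $f$ with the constant $2c$, again a contradiction.
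\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stab}]
Apply Lemma \ref{l:greenberg} at $JH_0$ to the map $f$ of Lemma \ref{l:model}, and put $\mu=2c$. Let $H\in\mathcal U\cap J^{-1}(\Omega)$ and $P\in\hol^{\mu j}(H)$. Then $f(JP(t))=O(t^{c(j+1)})$, so $A$ contains a real-analytic arc $\eta(t)=JP(t)+O(t^{j+1})$. Lemma \ref{l:model}(ii) gives $\pi_jP=\pi_j\Phi(\eta(t))$, which lies in $\bigcap_{k\geq j}\hol^k_j(H)$ by \eqref{e:families}. The other inclusion is trivial.
\end{proof}

\end{document}
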